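\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fl}{fl}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Sc}{\mathsf S}
\newcommand{\rr}{\mathsf r}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Uniform asymptotics of the deformed higher order Airy-kernel determinants and the higher order Tracy--Widom constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K_{n,x}$ be the operator on $L^2(x,+\infty)$ with the higher order Airy kernel. Xia, Hao, Xu, Zhang and Zhao found the asymptotics of $\det(I-\rho^2\K_{n,x})$ as $x\to-\infty$ for $\rho$ in compact subsets of $[0,1)$. We obtain them uniformly on the closed interval $0\le\rho\le1$, with all factors explicit and with relative error $O(|x|^{-(2n+1)/(4n)})$. This covers the oscillatory regime $\rho\uparrow1$, which appears to be new even for the Airy kernel. At $\rho=1$ it determines the constant left open by Cafasso, Claeys and Girotti and corrects two terms of their expansion. The proof goes through uniform asymptotics of the eigenvalues of $\K_{n,x}$. As an application, we find sharp asymptotics for the probability of exactly $k$ particles in $(x,+\infty)$, for $k$ up to any fixed fraction less than one of the mean.
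\end{abstract}

\section{Introduction}
Fix $n\in\mathbb N$ and $\tau_1,\dots,\tau_{n-1}\in\mathbb R$, put $\tau_n=1$, and let
\[
Q(z)=\sum_{j=1}^n(-1)^{n+j}\tau_jz^{2j},\qquad
A(x)=\frac1{2\pi}\int_{\mathbb R+i}\exp\Big(i\int_0^zQ(s)\,ds+ixz\Big)dz .
\]
The higher order Airy kernel is
\begin{equation}\label{kernel}
K_n(x,y)=\int_0^\infty A(x+s)A(y+s)\,ds .
\end{equation}
Integrating out $s$ gives the double contour integral used in \cite{CCG,XHXZZ}, and $K_1$ is the Airy kernel. The associated determinantal point processes arise from fermions in flat traps \cite{LMS} and from multicritical random partitions \cite{BBW,KZ}. With $\K_{n,x}$ the operator on $L^2(x,+\infty)$ with kernel $K_n$, the determinant
\[
F_n(x;\rho)=\det(I-\rho^2\K_{n,x}),\qquad 0\le\rho\le1,
\]
is the distribution function of the largest particle when each particle is kept with probability $\rho^2$. It is governed by the Painlev\'e II hierarchy \cite{CCG,TW}. The natural variables for the left tail are
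\[
t=|x|^{\frac{2n+1}{2n}},\qquad v=-\ln(1-\rho^2)\in[0,+\infty].
\]

For bounded $v$, the main theorem of Xia, Hao, Xu, Zhang and Zhao \cite{XHXZZ} states that
\begin{equation}\label{old}
F_n(x;\rho)=\Big|G\Big(1+\frac{iv}{2\pi}\Big)\Big|^2(8nt)^{\frac{v^2}{4\pi^2}}e^{-v\mu}\big(1+O(|x|^{-\frac1{2n}})\big),\qquad x\to-\infty,
\end{equation}
where $G$ is the Barnes function and $\mu\sim\frac{2n}{(2n+1)\pi}t$ is explicit. For $v=\infty$ the decay is of order $e^{-ct^2}$. This case was studied by Cafasso, Claeys and Girotti \cite{CCG}, who left a multiplicative constant undetermined. For $n=1$ it is the constant $2^{1/24}e^{\zeta'(-1)}$ conjectured in \cite{TW} and proved in \cite{BBD,DIK}. The constant computed in \cite{DLXYZ} belongs to a different family of higher order Tracy--Widom laws.

Results between these two extremes seem to be confined to $n=1$. Bothner and Buckingham \cite{BB} treated $v\le t^{1/3-\delta}$, and Bothner \cite{Bo1} treated $v\ge\frac{2\sqrt2}3t-C\ln t$. In the intermediate range the Painlev\'e transcendent has elliptic asymptotics \cite{Bo2}. The determinant in that range was deferred in \cite{BB}, and we know of no later treatment. The recent connection formulas of \cite{ILTZ} concern fixed monodromy data. The closest analogue of our result is the theorem of Bothner, Deift, Its and Krasovsky \cite{BDIK} for the sine kernel, in which a term of order one is given as an integral of theta functions.

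Our aim is to determine $F_n(x;\rho)$, up to a factor $1+O(t^{-1/2})$, for all $n$ and all $v\in[0,+\infty]$.

\section{Main results}
Let $w$ be the odd polynomial with
\[
w'(z)=\omega(z^2)=|x|^{-1}Q(|x|^{\frac1{2n}}z)-1 .
\]
Thus $\omega(u)\to u^n-1$ as $x\to-\infty$. For $0\le a\le b$, let $\langle\cdot\rangle$ denote the average in $u$ over the arcsine law on $[a^2,b^2]$. By Lemma \ref{curve} below, the equation $\langle\omega(u)\rangle=0$ defines an arc of pairs $(a,b)$. It runs from $(z_+,z_+)$, where $z_+$ is the positive zero of $w'$, to a point $(0,b_*)$. Along this arc set
\begin{gather}
M(z)=\Big\langle\frac{\omega(z^2)-\omega(u)}{z^2-u}\Big\rangle,\qquad R(z)=\sqrt{(z^2-a^2)(z^2-b^2)},\qquad y=MR,\label{y}\\
\mathcal I=\frac1\pi\int_0^a|y|\,dz,\qquad \mathcal J=\int_a^b|y|\,dz,\qquad
T=\int_0^a\frac{dz}{|R|}\Big/\int_a^b\frac{dz}{|R|},\notag\\
D=t^2ab\,(b^2-a^2)^2M(a)M(b).\notag
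\end{gather}
Here $R$ has cuts $\pm[a,b]$ and $R\sim z^2$ at infinity. Along the arc, $\mathcal J$ increases from $0$ and $\mathcal I$ decreases to $0$. We can therefore define mutually inverse functions $\N$ and $\Lambda$ by
\[
\N(t\mathcal J)=t\mathcal I,\qquad \Lambda(t\mathcal I)=t\mathcal J,\qquad\text{and put}\qquad \mu=\N(0),\quad v_*=\Lambda(0).
\]
We view $D$ and $T$ as functions of $\eps=t\mathcal J$ or of $\kappa=t\mathcal I$. For $n=1$ one has $a^2+b^2=2$, $M=1$, $\mu=\frac{2t}{3\pi}$ and $v_*=\frac{2\sqrt2}3t$.

With $\nu=\eps/2\pi$ and $\phi(\nu)=\arg\Gamma(\frac12+i\nu)$, we also need the corrected functions
\begin{align}
\N^\sharp(\eps)&=\N(\eps)+\frac1\pi\big(\phi(\nu)-\nu\ln\nu+\nu\big)+\frac1{12}\frac{d}{d\eps}\ln\frac D\eps,\label{Nsharp}\\
\Lambda^\sharp(\kappa)&=\Lambda(\kappa)+\ln\frac{\Gamma(\kappa+\frac12)}{\sqrt{2\pi}\,(\kappa/e)^\kappa}-\frac1{24}\frac d{d\kappa}\ln\frac{D^2}\kappa .\label{Lsharp}
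\end{align}
Let $r$ be the positive solution of $\ell(r)=|x|$, where
\[
\ell(s)=\frac1\pi\int_0^\pi Q(2s\cos\theta)\,d\theta=\sum_{j=1}^n(-1)^{n+j}\binom{2j}j\tau_js^{2j}.
\]
Finally, $\eta$ is the Dedekind function, $\vartheta(z|\tau)=\sum_{m\in\mathbb Z}e^{\pi im^2\tau+2\pi imz}$, and
\[
\mathcal G(z)=G(1+z)\,(2\pi)^{-z/2}z^{\frac1{12}-\frac{z^2}2}e^{\frac34z^2}.
\]
By \cite[\S5.17]{DLMF}, $\mathcal G(z)=e^{\zeta'(-1)}+O(z^{-2})$ as $z\to\infty$ with $\Re z\ge0$.

\subsection{Asymptotics of $F_n(x;\rho)$ for $0<\rho\le1$}
\begin{thm}\label{main}
Fix $\delta\in(0,\frac12)$. The following hold as $x\to-\infty$, uniformly in $v$ and for $\tau_1,\dots,\tau_{n-1}$ in compact sets.

\noindent{\rm(a)} If $0<v\le(1-\delta)v_*$, then, with $D$ and $T$ evaluated at $\eps=v$,
\begin{equation}\label{Fa}
F_n(x;\rho)=\Big|\mathcal G\Big(\frac{iv}{2\pi}\Big)\Big|^2\Big(\frac4D\Big)^{\frac1{12}}\frac{\vartheta(\N(v)\,|\,2iT)}{\eta(2iT)}\exp\Big(-\int_0^v\N(\eps)\,d\eps\Big)\big(1+O(t^{-\frac12})\big).
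\end{equation}
{\rm(b)} If $\delta v_*\le v\le+\infty$, then
\begin{equation}\label{Fb}
F_n(x;\rho)=F_n(x;1)\prod_{0\le k\le\N(\delta v_*/2)}\Big(1+e^{\Lambda^\sharp(k+\frac12)-v}\Big)\big(1+O(t^{-1}\ln^2t)\big),
\end{equation}
where
\begin{equation}\label{F1}
F_n(x;1)=e^{\zeta'(-1)}\Big(\frac2{r^2\ell'(r)}\Big)^{\frac1{12}}\exp\Big(-\int_0^rs\,\big(|x|-\ell(s)\big)^2ds\Big)\big(1+O(t^{-\frac12})\big).
\end{equation}
\end{thm}

\begin{rem}
The two ranges overlap and cover $0<\rho\le1$. For $v\le t^{1/3}$, expanding \eqref{Fa} by means of \eqref{limits0} and \eqref{formN} gives
\[
\ln F_n=-v\mu+\frac{v^2}{4\pi^2}\ln\big(4tz_+^2w''(z_+)\big)+2\ln\Big|G\Big(1+\frac{iv}{2\pi}\Big)\Big|+O\Big(t^{-\frac12}+\frac{v^3}t\Big).
\]
Since $z_+^2w''(z_+)=2n+O(|x|^{-1/n})$, this contains \eqref{old}, which our proof does not use. The factor $\vartheta D^{-1/12}/\eta$ has the shape known from two-cut matrix models \cite{Ak,BDE}.
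\end{rem}

Formula \eqref{F1} settles the constant problem of \cite{CCG} for all values of the parameters. In the monomial case it reads as follows.

\begin{corollary}
If $\tau_1=\dots=\tau_{n-1}=0$, then, as $x\to-\infty$,
\[
F_n(x;1)=e^{\zeta'(-1)}n^{-\frac1{12}}\binom{2n}n^{\frac1{24n}}|x|^{-\frac{2n+1}{24n}}
\exp\Bigg(-\frac{n^2\binom{2n}n^{-1/n}}{(n+1)(2n+1)}|x|^{2+\frac1n}\Bigg)\big(1+O(t^{-\frac12})\big).
\]
\end{corollary}

\begin{rem}
For $n=1$ we recover the Tracy--Widom constant. For $n\ge2$, \eqref{F1} differs in two places from the expansion stated in \cite{CCG} and quoted in \cite{XHXZZ}. The power of $|x|$ is $-\frac{2n+1}{24n}$ rather than $-\frac12$. The exponent also contains, in general, a term linear in $|x|$, equal to $-\tau_1^3|x|/54$ for $n=2$.

Both points can be checked independently for $n=2$. With $X=-x$, one has $\partial_X^2\ln F_2=-q^2$, where $q''''=10qq'^2+10q^2q''-6q^5-\tau_1(q''-2q^3)+Xq$. Multiplying by $2q'$ and integrating from $X=-\infty$ gives
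\[
\partial_X\ln F_2=2q'q'''-q''^2+(\tau_1-10q^2)q'^2+2q^6-\tau_1q^4-Xq^2 .
\]
Inserting the formal solution $q^2=r^2+O(X^{-2})$ produces the terms $-\tau_1^3/54$ and $-5/(48X)$, in agreement with \eqref{F1}.
\end{rem}

\subsection{Asymptotics of the eigenvalues and of the counting function}
Let $\lambda_0\ge\lambda_1\ge\dots\ge0$ be the eigenvalues of $\K_{n,x}$. We shall see that $\N^\sharp$ continues analytically through $\eps=0$ and decreases on $[-ct,(1-\delta)v_*]$ for some $c>0$. Define $\eps_k$ by
\begin{equation}\label{epsk}
\eps_k=\Lambda^\sharp(k+\tfrac12)\quad\text{for }0\le k\le\tfrac\mu2,\qquad\quad \N^\sharp(\eps_k)=k+\tfrac12\quad\text{for }k>\tfrac\mu2 .
\end{equation}

\begin{thm}\label{eig}
As $x\to-\infty$, uniformly over all $k$ with $\eps_k\ge-\frac13\ln t$,
\[
1-\lambda_k=\frac{1+O(t^{-2}\ln^2t)}{1+e^{\eps_k}} .
\]
\end{thm}

\begin{rem}
For fixed $k$ this gives $1-\lambda_k\sim\frac{\sqrt{2\pi}}{k!}(4tb_*^3M(0))^{k+\frac12}e^{-v_*}$, with $M$ taken at $a=0$. The case $n=1$ is the formula derived in \cite{TW} and proved in \cite{Bo1}.
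\end{rem}

\begin{corollary}\label{prob}
Fix $\delta\in(0,\frac12)$. Uniformly for $1\le k\le(1-\delta)\mu$, the probability that $(x,+\infty)$ contains exactly $k$ particles equals
\[
e^{\zeta'(-1)}\,\mathcal G(k)\Big(\frac4D\Big)^{\frac1{12}}\frac1{\eta(\frac i{2T})}\exp\Big(-\int_k^\mu\Lambda(\kappa)\,d\kappa\Big)\big(1+O(t^{-\frac12})\big),
\]
where $D$ and $T$ are evaluated at $\kappa=k$.
\end{corollary}

The idea of reaching such determinants through a WKB analysis of eigenfunctions goes back to \cite{dCM,Sl,TW}. Those works rely on a commuting differential operator, and we know of none for $n\ge2$. We replace it as follows. Section \ref{sec3} shows that $1-\lambda_k$ is stable, in the relative sense, under small changes of the phase $tw$. Section \ref{sec4} constructs a Schr\"odinger equation whose solutions give exact eigenfunctions for a slightly changed phase, and analyzes it by the classical method of comparison equations \cite{LK,Ol2}. Section \ref{sec5} sums over the eigenvalues and uses the trace to show that none of significance has been missed. Appendix \ref{app} lists the model solutions.

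Throughout, $t$ and $w$ are treated as independent, with $\omega$ monic and close to $u^n-1$. All estimates are uniform in $w$. The letters $c,C$ denote positive constants, which may depend on $\delta$, and $f^*(z)=\overline{f(\bar z)}$.

\section{Toeplitz characterization of the eigenvalues}\label{sec3}
Let $P_\pm$ be the projections of $L^2(\mathbb R)$ onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes. Let $\mathcal T(\Phi)=P_+\Phi$ be the Toeplitz operator on $H^2_+$ with symbol $\Phi$. For a real function $W$ put
\[
\K[W]=P_+e^{-iW}P_-e^{iW}=I-\mathcal T(e^{iW})^*\mathcal T(e^{iW})\qquad\text{on }H^2_+ .
\]
By \eqref{kernel}, $\K_{n,x}$ is, up to a translation, the square of the self-adjoint operator on $L^2(0,\infty)$ with kernel $A(x+s+s')$. After a Fourier transform and a dilation by $|x|^{1/(2n)}$, the latter becomes $P_-e^{itw}$ followed by $z\mapsto-z$. Hence $\K_{n,x}$ is unitarily equivalent to $\K[tw]$.

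\begin{pro}\label{stab}
Fix $C_0>0$ and $h\in(0,1)$. Let $g$ be real on $\mathbb R$ and analytic for $|\Im z|\le h$, with $|g(z)|\le C_0t^{-2}\ln(2+|z|)$ there. If $\K[tw+g]$ has an eigenvalue $\lambda$ with $e^{-C_0t}\le1-\lambda\le1-\frac1{2t}$, then, for some $j$,
\[
1-\lambda_j=(1-\lambda)\big(1+O(t^{-2}\ln^2t)\big).
\]
\end{pro}
\begin{proof}
Write $s_0[W]\le s_1[W]\le\cdots$ for the min-max values of $I-\K[W]$, so that $s_j[tw]=1-\lambda_j$. Put $g_1=g/(1+e^{-Z}\cosh z)$ with $Z=C_1t$. On $\mathbb R$, both $g_1$ and $g_1'$ are $O(t^{-2}\ln t)$ and decay exponentially for $|z|>Z$. Hence $g_+=P_+g_1$ satisfies $\|g_+\|_\infty=O(t^{-2}\ln^2t)$. Since $g_1=g_++\overline{g_+}$ and $g_+$ is bounded and analytic in the upper half-plane,
\[
\mathcal T(e^{i(tw+g_1)})=\mathcal T(e^{i\overline{g_+}})\,\mathcal T(e^{itw})\,\mathcal T(e^{ig_+}).
\]
The outer factors and their inverses have norm at most $e^{\|g_+\|_\infty}$. Thus $s_j[tw+g_1]=(1-\lambda_j)(1+O(t^{-2}\ln^2t))$, uniformly in $j$.

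Next let $\Phi=e^{itw}(e^{ig}-e^{ig_1})$. The norm of $P_-\Phi$ on $H^2_+$ is the supremum of $|\int_{\mathbb R}\Phi f_1f_2\,dz|$ over rapidly decaying unit vectors $f_1,f_2\in H^2_+$. Move the contour to $\Im z=h$. There $|f_j|\le C$, $|e^{itw}|\le e^{Ct-ct|z|^2}$ and $|g-g_1|\le|g|e^{|z|-Z}$. So the norm is at most $e^{Ct-Z}$, with $C$ independent of $C_1$. For $C_1$ large we get
\[
s_j[tw+g]=(1-\lambda_j)\big(1+O(t^{-2}\ln^2t)\big)+O(e^{-(C_0+1)t}).
\]
In particular $\lim_js_j[tw+g]>1-\frac1{2t}$, so $1-\lambda$ is one of the values $s_j[tw+g]$.
\end{proof}

\begin{lemma}\label{trace}
We have $\Tr\K_{n,x}=\mu+O(t^{-1/2})$.
\end{lemma}
\begin{proof}
The trace equals $\int_0^\infty sA(x+s)^2ds$. With $z\in\mathbb R+i$ and $s\in\mathbb R-i$, this is
\[
-\frac1{4\pi^2}\iint\frac{e^{it(w(z)-w(s))}}{(z-s)^2}\,dz\,ds=\frac{-it}{8\pi^2}\iint\frac{w'(z)+w'(s)}{z-s}\,e^{it(w(z)-w(s))}dz\,ds,
\]
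where we averaged the integrations by parts in $z$ and in $s$. Take a contour $\Sigma$ that crosses $\mathbb R$ at $\pm z_+$ along segments of slope $\pm1$, lies below $(-z_+,z_+)$, and satisfies $\Im w>0$ except at $\pm z_+$. Move $z$ to $\Sigma$ and $s$ to $\overline\Sigma$. The pole at $z=s$ contributes $-\frac t{2\pi}\int_{-z_+}^{z_+}w'=\mu$.

Near $(z_+,z_+)$ write $z=z_++e^{\pi i/4}\Re\xi$ and $s=z_++e^{-\pi i/4}\Im\xi$ with $\xi\in\mathbb C$. The integrand is
\[
w''(z_+)\,(\bar\xi/\xi)\,e^{-tw''(z_+)|\xi|^2/2}+O\big((|\xi|+t|\xi|^3)e^{-ct|\xi|^2}\big).
\]
The first term integrates to zero over a disc, and the second gives $O(t^{-3/2})$. The point $(-z_+,-z_+)$ is symmetric. Near $(\pm z_+,\mp z_+)$ only the error term is present. The rest of the integral is exponentially small.
\end{proof}

\section{Asymptotic analysis of an auxiliary Schr\"odinger equation}\label{sec4}
\subsection{The spectral curve}
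\begin{lemma}\label{curve}
The arc $\langle\omega\rangle=0$ has a parameter $E\in[0,E_*]$ with the following properties, where a dot denotes $\partial_E$. The polynomials $R^2$ and $M$ are analytic in $E$ near $[0,E_*]$, $M\ge c(1+|z|)^{2n-2}$ on $\mathbb R$, and
\begin{equation}\label{ydot}
y=w'+O(z^{-2})\quad(z\to\infty),\qquad \dot y=-1/R .
\end{equation}
Moreover $a$ decreases, $b$ increases, and
\begin{equation}\label{IJdot}
\dot{\mathcal I}=-\frac1\pi\int_0^a\frac{dz}{|R|},\qquad \dot{\mathcal J}=\int_a^b\frac{dz}{|R|},\qquad \N'=-\frac T\pi .
\end{equation}
\end{lemma}
\begin{proof}
Write $a^2,b^2=u_0\mp\sqrt d$, so that $R^2=(z^2-u_0)^2-d$. Each moment $\langle u^j\rangle$ is a polynomial in $(u_0,d)$ with nonnegative coefficients. For $\omega=u^n-1$, the equation $\langle\omega\rangle=0$ therefore defines an analytic nonincreasing function $u_0(d)>0$, which meets $\sqrt d$ transversally. Also $M=\sum_jz^{2j}\langle u^{n-1-j}\rangle$ has positive coefficients. The branch $u_0(d)$, the transversality and the positivity persist for nearby $\omega$ and for $d$ slightly outside its range.

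Since $\langle(z^2-u)^{-1}\rangle=1/R$ and $\langle\omega\rangle=0$, we have $y=w'-R\langle\omega(u)/(z^2-u)\rangle=w'+O(z^{-2})$. Hence the polynomial $R\,\partial_dy$ is a constant $-\gamma$. Evaluating it at $a$ and $b$ gives
\[
\gamma=-\sqrt d\,M(a)\,\partial_da^2=\sqrt d\,M(b)\,\partial_db^2,\qquad\text{so}\qquad \frac1\gamma=\frac1{M(a)}+\frac1{M(b)}>0 .
\]
Take $E=\int_0^d\gamma$. Then \eqref{ydot} holds. It implies \eqref{IJdot}, because $R=-|R|$ on $(-a,a)$ and $R=i|R|$ on the upper side of $(a,b)$.
\end{proof}

We also allow $E\in[-E_0,0)$ with $E_0$ small. Then $b=\bar a$, and the cuts are the short arcs on which $z^2$ runs vertically from $a^2$ to $b^2$.

The number $e^{-\pi/T}$ is the elliptic nome of the modulus $a/b$, and $e^{-\pi T}$ is the complementary nome. The nome of a small modulus $k$ is asymptotic to $k^2/16$. With $\nu=t\mathcal J/2\pi$ and $\kappa=t\mathcal I$, we obtain
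\begin{align}
E\downarrow0:&\quad \nu\sim\frac{tM(b)(b^2-a^2)^2}{32b},\quad e^{\pi T}\sim\frac{16b^2}{b^2-a^2},\quad \frac{De^{-2\pi T}}{\nu^2}\to4;\label{limits0}\\
E\uparrow E_*:&\quad \kappa\sim\frac{tM(0)a^2b}4,\quad e^{\frac\pi{2T}}\sim\frac{4b}a,\quad \frac{De^{-\frac\pi{2T}}}\kappa\to tb_*^3M(b_*).\label{limits1}
\end{align}

\begin{lemma}\label{end}
At $E=E_*$ we have $tb_*^3M(b_*)=2r^2\ell'(r)$. Moreover,
\[
\int_0^{v_*}\N(\eps)\,d\eps=\int_0^rs\,(|x|-\ell(s))^2ds .
\]
\end{lemma}
\begin{proof}
Expand $w'(b\cos\theta)=\sum_{j\in\mathbb Z}c_j(b)e^{ij\theta}$ and $w(b\cos\theta)=\sum_{j\ge1}w_j(b)\cos j\theta$. Then $c_0(b)=\ell(s)/|x|-1$ for $2s=|x|^{1/(2n)}b$. At $a=0$ the condition $\langle\omega\rangle=0$ reads $c_0(b_*)=0$, so $b_*$ corresponds to $s=r$. Integration by parts in $\theta$ in \eqref{y} gives $M(b_*)=c_0'(b_*)/b_*$, which is the first claim.

Let $\Omega(z)=\int_\infty^z(y-w')$, with boundary values taken from above, and put
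\[
\mathcal F(E)=\frac1{2\pi}\int_{\mathbb R}\Im\Omega\,\big(w'+\tfrac12\Re\Omega'\big)dz .
\]
The imaginary part of $\int_{\mathbb R}\Omega\dot\Omega'=0$ shows that $\int\Im\Omega\Re\dot\Omega'=\int\Im\dot\Omega\Re\Omega'$. Hence $\dot{\mathcal F}=\frac1{2\pi}\int\Im\dot\Omega\Re y$. Now $\Im\Omega=0$ for $|z|>b$, $\Re y=0$ on the cuts, and $\Im\Omega=-\mathcal J$ on $(-a,a)$. So $\dot{\mathcal F}=\mathcal I\dot{\mathcal J}$, and $\int_0^{v_*}\N=t^2\mathcal F(E_*)$.

At $E_*$, the odd function $\Re(w+\Omega)$ is constant on $[-b_*,b_*]$, hence zero. Therefore $\Omega(b_*\cos\theta)=-\sum w_je^{-ij\theta}$ and $\mathcal F(E_*)=\frac18\sum jw_j(b_*)^2$. Finally, $jw_j=b(c_{j-1}-c_{j+1})$, $\partial_bw_j=c_{j-1}+c_{j+1}$ and $c_1=0$. Thus $\partial_b\sum jw_j^2$ telescopes to $2bc_0^2$, and integration in $b$ gives the second claim.
\end{proof}

\subsection{The equation and its reflection coefficient}
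Write $\Sc[f]=(f'/f)'-\frac12(f'/f)^2$. For a rational function $f$, let $[f]_-$ be the sum of its principal parts at the zeros of $R^2$. It is a Cauchy integral over a loop around these zeros, so it stays analytic in $E$ when they merge. Define
\[
y_1=-\frac1R\Big[\frac{\Sc[y]}M\Big]_-,\qquad p=\frac12\Big(ty+\frac{y_1}t\Big),\qquad U=\frac{t^2}4y^2+\frac12\big(yy_1+\Sc[y]\big).
\]
These functions are even, and $y_1=O(z^{-4})$. The choice of $y_1$ achieves two things: $U$ has no poles at the zeros of $R^2$, and $p$ has none at the zeros of $M$. We consider the equation
\begin{equation}\label{schr}
\psi''+U\psi=0 .
\end{equation}

The function $u=p^{-1/2}e^{-i\int p}$ solves $u''+(U+\varrho)u=0$, where $\varrho=p^2+\frac12\Sc[p]-U$. At a fixed distance from the zeros of $y$ we have $\varrho=O(t^{-2}(1+|z|)^{-2})$. Call a path \emph{progressive} if it keeps such a distance and $\Im\int y\,dz$ is nondecreasing along it. We use the Liouville--Green estimate \cite[Chapter 6, \S11]{Ol1} in the following form. On a progressive path with $\int|\varrho/p||dz|=O(t^{-3})$, the solution of \eqref{schr} with the Cauchy data of $u$ at the initial point is
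\begin{equation}\label{LG}
u\,(1+\chi),\qquad \chi=O(t^{-3}),\quad \chi'=O(t^{-3}|p|).
\end{equation}
If the path starts at infinity, the same holds for the solution asymptotic to $u$.

Fix $L$ so large that $\Re y>0$ and $\Re y'>0$ for $\Re z\ge L$, $|\Im z|\le1$. For small $h_0>0$, let $\Gamma_+$ be the curve $\Im\int_0^zM=h_0$ just above $[-L,L]$, continued horizontally at both ends. Let $\Gamma_-=\overline{\Gamma_+}$, and let $\mathcal D$ be the closed region between the two curves. Then $M\ne0$ on $\mathcal D$, and $\mathcal D$ contains a strip $|\Im z|\le2h$. We take $E_0$ so small that the cuts lie in $|\Im z|<h$.

Let $z_0=\Gamma_+\cap i\mathbb R$. We have $y\,dz=R\,d(\int M)$, and $\Im R>0$ in the first quadrant off the cut. So the right half of $\Gamma_+$ is progressive from $z_0$ to $\infty$, and the right half of $\Gamma_-$ is progressive from $\infty$ to $\bar z_0$. Upward segments in $\mathcal D\cap\{\Re z\ge L\}$ are also progressive. We single out two solutions of \eqref{schr} in $\mathcal D$.
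\begin{itemize}
\item The solution $\psi$ has $\psi'/\psi=u'/u$ at $z_0$ and is real there. It satisfies $\psi(-\bar z)=\overline{\psi(z)}$. Up to a constant factor, it has the form \eqref{LG} on the right half of $\Gamma_+$.
\item The solution $f$ is asymptotic to a multiple of $u$ at the right end of $\Gamma_-$. Up to that factor, it has the form \eqref{LG} on the right half of $\Gamma_-$ and in $\mathcal D\cap\{\Re z\ge L\}$.
\end{itemize}
The flux $\fl\psi=\Im(\bar\psi\psi')$ is constant on $\mathbb R$. We shall see in Section \ref{secrefl} that $\fl\psi>0>\fl f$ in the range of $E$ that we use. With $\W$ the Wronskian, define the reflection coefficient $\rr=\W(f,\psi^*)/\W(f,\psi)$. Then $f$ is proportional to $\psi^*-\rr\psi$, and comparing fluxes gives
\begin{equation}\label{unitarity}
1-|\rr|^2=\frac{4\,|\fl f\cdot\fl\psi|}{|\W(f,\psi)|^2}.
\end{equation}

\subsection{From the reflection coefficient to eigenvalues}
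\begin{pro}\label{key}
Suppose that $\rr$ is real and $e^{-C_0t}\le1-\rr^2\le1-\frac1{2t}$. Then $1-\lambda_j=(1-\rr^2)(1+O(t^{-2}\ln^2t))$ for some $j$.
\end{pro}
\begin{proof}
Put $\psi_+=\psi$ and $\psi_-=(\psi-\rr^{-1}\psi^*)/(1-\rr^{-2})$. Then $\psi_-$ is a nonzero multiple of $f$, $\psi_\pm(-\bar z)=\overline{\psi_\pm(z)}$, and
\begin{equation}\label{psirel}
\psi_+=\psi_-+\rr^{-1}\psi_-^* .
\end{equation}
By \eqref{ydot}, the function $m_0=R^{-1/2}\exp\big(-i\int_\infty^z(p-\frac t2w')\big)$ is analytic and $O(1/z)$ above $\Gamma_+$ and below $\Gamma_-$. By \eqref{LG} and the symmetry, there are constants $c_\pm\neq0$ such that, on the whole of $\Gamma_\pm$,
\[
\psi_\pm=c_\pm M^{-1/2}e^{-itw/2}m_0\,e^{h_\pm},\qquad h_\pm=O(t^{-2}),\quad h_\pm'=O\big(t^{-2}(1+|z|)^{2n}\big).
\]
Orient $\Gamma_\pm$ from left to right and set
\[
\mathcal C(z)=\sum_\pm\frac{\pm1}{2\pi i}\int_{\Gamma_\pm}h_\pm(s)\Big(\frac1{s-z}-\frac1s\Big)ds .
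\]
Splitting the integrals at $|s-z|=(1+|z|)^{-2n}$ shows that $\mathcal C=O(t^{-2}\ln(2+|z|))$ in the whole plane.

In $\mathcal D$ define $H=M^{1/2}e^{itw/2+\mathcal C}$ and $m_\pm=H\psi_\pm$. By the Plemelj formula, $m_+$ continues analytically above $\Gamma_+$ as $c_+m_0e^{\mathcal C}$, and $m_-$ continues below $\Gamma_-$ as $c_-m_0e^{\mathcal C}$. For fixed large $t$, both continuations are $O(|z|^{-3/4})$. The same bound holds for $m_-$ in $\mathcal D$, by \eqref{LG} for $f$. It holds for $m_+$ in the upper half of $\mathcal D$ by \eqref{psirel}, since $|e^{itw}|\le1$ there for large $|z|$. Hence $m_\pm\in H^2_\pm$.

On $\mathbb R$ we have $H/\overline H=e^{iW}$, where $W=tw+g$ and $g=-i(\mathcal C-\mathcal C^*)$. So \eqref{psirel} becomes
\[
m_+=m_-+\rr^{-1}e^{iW}\overline{m_-}.
\]
Projecting this relation and its conjugate gives $P_-(e^{iW}\overline{m_-})=-\rr m_-$ and $P_+(e^{-iW}m_-)=-\rr\overline{m_-}$. Thus $\K[W]\overline{m_-}=\rr^2\overline{m_-}$, and Proposition \ref{stab} applies.
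\end{proof}

\subsection{Reduction to model equations}
We compare \eqref{schr} with
\begin{equation}\label{model}
Y''+\tfrac{t^2}4P(\xi)\,Y=0
\end{equation}
in three cases, which describe a barrier, a well and a single turning point:
\[
\begin{array}{llll}
\text{(B)}& P=\xi^2-\alpha,& z\in[0,L],& -E_0\le E\le E_*-\delta;\\
\text{(W)}& P=\alpha-\xi^2,& z\in[-z_+,z_+],& \delta\le E\le E_*;\\
\text{(A)}& P=\xi,& z\in[z_+,L],& \delta\le E\le E_*.
\end{array}
\]

\begin{lemma}\label{normal}
In each case there are $\xi(z)$ and $\alpha$, real analytic in $(z,E,t^{-2})$ and in $w$, with $\xi'>0$ on the stated interval, such that
\[
\tfrac{t^2}4\xi'^2P(\xi)+\tfrac12\Sc[\xi']=U+O(t^{-2})
\]
in a fixed complex neighbourhood of it. At $t^{-2}=0$ and $E\ge0$, we have $\alpha=2\mathcal J/\pi$ in case {\rm(B)} and $\alpha=4\mathcal I$ in case {\rm(W)}. In case {\rm(W)}, $\xi$ is odd.
\end{lemma}
\begin{proof}
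We first solve $\xi'^2P(\xi)=V$ for analytic $V$ close to $y^2$, analytically in $V$. If the zeros of $y^2$ in the interval are simple, integrate $\sqrt P\,d\xi=\sqrt V\,dz$ from one of them. When there are two, choose $\alpha$ so that the integrals between the zeros agree. This gives the stated values of $\alpha$.

Near a double zero, a fixed change of variable reduces $y^2dz^2$ to $\pm z^2dz^2$. Let $\mathcal A$ be the algebra of absolutely convergent power series on a small disc. The differential of $(\xi,\alpha)\mapsto\xi'^2(\xi^2-\alpha)$ at $(z,0)$ is $(\xi_1,\alpha_1)\mapsto2z(z\xi_1)'-\alpha_1$. It is an isomorphism from $\{\xi_1:\xi_1'\in\mathcal A\}\times\mathbb C$ onto $\mathcal A$. The inverse function theorem gives a solution on the disc, which extends along the interval by integration.

For real $V$ the increasing solution is unique. So these local families agree on overlaps, and $\xi$ is odd in case (W) when $V$ is even. Now let $\xi_0$ be the solution for $V=y^2$, and take $V=4t^{-2}(U-\frac12\Sc[\xi_0'])$. Since $\xi=\xi_0+O(t^{-2})$, the lemma follows.
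\end{proof}

The substitution $\psi=\xi'^{-1/2}\widetilde Y(\xi)$ preserves Wronskians and fluxes. It turns \eqref{schr} into
\begin{equation}\label{pert}
\widetilde Y''+\big(\tfrac{t^2}4P+\tilde\varrho\big)\widetilde Y=0,\qquad \tilde\varrho=O(t^{-2}).
\end{equation}
The analogue of $p$ for \eqref{model} is $\hat p=\frac t2\sqrt P-\Sc[\sqrt P]/(2t\sqrt P)$. Away from the turning points,
\begin{equation}\label{cov}
p=\pm\xi'\,\hat p(\xi)+O(t^{-3}).
\end{equation}
Indeed, both sides satisfy $p^2+\frac12\Sc[p]=U+O(t^{-2})$, which determines the terms of order $t$ and $t^{-1}$ up to a common sign. The next lemma carries solutions through the turning points.

\begin{lemma}\label{volt}
Let $Y$ solve \eqref{model} with flux $\pm1$ on a bounded real segment that starts at $\xi_1$ and along which $P$ decreases. Assume that at $\xi_1$ we have $P>0$, $Y=O(1)$ and $t^2P|Y|^2+|Y'|^2=O(t)$. Let $\widetilde Y$ solve \eqref{pert}, with $\widetilde Y=Y$ and $\widetilde Y'/\widetilde Y=Y'/Y+O(t^{-2})$ at $\xi_1$. Then, on the segment,
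\[
\widetilde Y=Y\big(1+O(t^{-2})\big),\qquad \widetilde Y'=Y'+O\big(t^{-2}(|Y|+|Y'|)\big),\qquad \fl\widetilde Y=\pm1+O(t^{-2}).
\]
\end{lemma}
\begin{proof}
The quantity $\frac{t^2}4P|Y|^2+|Y'|^2$ decreases along the segment. Hence $Y'=O(t^{1/2})$ where $P\ge0$, and $Y=O(1)$ where $P\ge1/t$. The set $\{0\le P\le1/t\}$ has length $O(t^{-1/2})$, so $|Y|\le C$ wherever $P\ge0$. Where $P\le0$, $|Y|$ is convex. So at each point $s$, either $|Y(s)|\le C$ or $|Y|$ increases from $s$ onwards.

For $\xi$ beyond $s$ put $\mathsf k(\xi,s)=Y(s)^2\int_s^\xi Y^{-2}$. Since $(\bar Y/Y)'=\mp2iY^{-2}$, the integral has modulus at most $1$. Thus $\mathsf k=O(1)$ in the first alternative. In the second, $|\mathsf k|\le|\xi-s|$. The ratio $\chi=\widetilde Y/Y$ satisfies $(Y^2\chi')'=-\tilde\varrho Y^2\chi$, that is,
\[
\chi(\xi)=1+\chi'(\xi_1)\,\mathsf k(\xi,\xi_1)-\int_{\xi_1}^\xi\mathsf k(\xi,s)\tilde\varrho(s)\chi(s)\,ds .
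\]
Hence $\chi=1+O(t^{-2})$ and $|Y^2\chi'|\le Ct^{-2}(1+|Y|^2)$. Unit flux gives $1/|Y|\le|Y'|$, and the bound on $\widetilde Y'$ follows. The flux of $\widetilde Y$ is computed at $\xi_1$.
\end{proof}

\subsection{Asymptotics of the reflection coefficient}\label{secrefl}
For $0<E<E_*$, the numbers $\mathcal I=-\frac1{2\pi}\int_{-a}^ay$ and $\mathcal J=-i\int_a^by(z+i0)\,dz$ are multiples of periods of $y\,dz$ on the Riemann surface of $R$. Let $\mathcal I_1$ and $\mathcal J_1$ be the same multiples of the periods of $y_1dz$.

\begin{lemma}\label{bilinear}
We have $\mathcal I_1\dot{\mathcal J}-\mathcal J_1\dot{\mathcal I}=\frac1{12}\partial_E\ln D$.
\end{lemma}
\begin{proof}
Let $e$ run over $\pm a,\pm b$. The differential $\dot y\,dz$ is holomorphic and $y_1dz$ has no residues. Riemann's bilinear relation therefore gives
\[
\mathcal I_1\dot{\mathcal J}-\mathcal J_1\dot{\mathcal I}=\frac12\sum_e\Res_{z=e}\Big(y_1\int_e^z\dot y\Big)=-\frac12\sum_e\Res_{z=e}\Big(\frac{\Sc[y]}y\int_e^z\dot y\Big),
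\]
with residues taken in the $z$-plane. Write $y=c_e(z-e)^{1/2}(1+\beta_e(z-e)+\cdots)$. Then
\[
\Sc[y]=-\frac5{8(z-e)^2}-\frac{\beta_e}{2(z-e)}+O(1),\qquad \frac1y\int_e^z\dot y=-\dot e+\frac{2\dot c_e}{3c_e}(z-e)+\cdots,
\]
so the last residue equals $-\frac5{12}\dot c_e/c_e+\frac12\beta_e\dot e$.

Put $\Pi=\prod_eM(e)$ and $\Delta=\prod_{e<e'}(e'-e)$. Then $\prod|c_e|=\Pi\Delta$ and $\beta_e=\frac{M'(e)}{M(e)}+\frac12\sum_{e'\ne e}\frac1{e-e'}$. By \eqref{ydot}, $\dot y/y=-1/(MR^2)$. The $z$-derivative of this function has no residues, and it equals
\[
-\Big(\frac{\dot M}M-\frac12\sum_e\frac{\dot e}{z-e}\Big)\Big(\frac{M'}M+\sum_e\frac1{z-e}\Big).
\]
Sum its residues at the points $e$. The product of the two sums contributes zero, so $\sum\dot M(e)/M(e)=\frac12\sum\dot eM'(e)/M(e)$, where $\dot M$ is taken at fixed $z$. Hence $\sum\beta_e\dot e=\partial_E(\frac23\ln\Pi+\frac12\ln\Delta)$. The four residues thus add up to $-\frac1{12}\partial_E\ln(\Pi\Delta^2)$, and $\Pi\Delta^2=16D^2/t^4$.
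\end{proof}

Let $\sigma(\eps)=(1+e^{-\eps})^{-1}$. The modulus in part (a) below is Kemble's barrier formula.

\begin{pro}\label{refl}
{\rm(a)} For $-E_0\le E\le E_*-\delta$, put $\eps=\pi t\alpha/2$ with $\alpha$ from case {\rm(B)}. Then
\[
\rr=\sqrt{\sigma(\eps)}\,e^{-\pi i(\N^\sharp(\eps)+\frac12)}+O(t^{-2}),\qquad 1-|\rr|^2=\frac{1+O(t^{-2})}{1+e^\eps}.
\]
{\rm(b)} For $\delta\le E\le E_*$, put $\kappa=t\alpha/4$ with $\alpha$ from case {\rm(W)}. If $\kappa\ge\frac14$, then
\[
\rr=e^{-\pi i(\kappa+\frac12)}+O(t^{-2}),\qquad 1-|\rr|^2=e^{-\Lambda^\sharp(\kappa)}\big(1+O(t^{-2})\big).
\]
{\rm(c)} With $\nu=\eps/2\pi$, we have
\begin{align}
\N^\sharp(\eps)&=\tfrac1\pi\big(\phi(\nu)-\nu\ln t\big)+t\,n_0(\eps/t)+t^{-1}n_1(\eps/t),\label{formN}\\
\Lambda^\sharp(\kappa)&=\ln\frac{\Gamma(\kappa+\frac12)}{\sqrt{2\pi}}-\kappa\ln t+t\,l_0(\kappa/t)+t^{-1}l_1(\kappa/t),\label{formL}
\end{align}
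where $n_0,n_1$ are analytic near $[0,v_*/t)$ and $l_0,l_1$ near $[0,\mu/t)$, jointly with $w$. These four functions do not depend on $t$.
\end{pro}
\begin{proof}
We first prove (a) and (b) with $\N^\sharp,\Lambda^\sharp$ replaced by some functions of the form \eqref{formN}, \eqref{formL}, and then identify these functions. The model solutions $Y_B,Y_W,Y_A$ are described in Appendix \ref{app}.

\emph{Step 1: the barrier.} Here $a\ge c$, so the segment from $z_0$ to $0$ is progressive. Hence $\psi'/\psi=u'/u+O(t^{-2})$ at $z=0$, and likewise for $f$ at $z=L$. By \eqref{cov} and \eqref{YB}, Lemma \ref{volt} applies on both sides of $\xi=0$. After normalization, $f$ is approximated by $Y_B(\xi)$ on $[0,\xi(L)]$, and $\psi$ by $e^{i\Theta}Y_B(-\xi)$ on $[\xi(0),0]$. Since $\psi(0)$ is real, we may take $\Theta=-\arg Y_B(-\xi(0))$. The fluxes of $f$ and $\psi$ are $\mp1+O(t^{-2})$.

Compute the Wronskians at $\xi=0$. The model value of $|\W(f,\psi)|$ is $2|Y_B(0)Y_B'(0)|$, and $|Y_B'(0)|\ge c\sqrt t\,|Y_B(0)|$ by \eqref{ratio}. So $\W(f,\psi)$ and $\W(f,\psi^*)$ both differ from their model values by $O(t^{-2}|\W(f,\psi)|)$. Now \eqref{conn} and \eqref{unitarity} give
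\[
\rr=\sqrt{\sigma(\eps)}\,e^{-2i\Theta}+O(t^{-2}),\qquad 1-|\rr|^2=(1-\sigma(\eps))\big(1+O(t^{-2})\big).
\]
By \eqref{YB}, $2\Theta=\phi(\nu)-\nu\ln t+\frac\pi2+t\,B(E,t^{-2})+O(t^{-3})$ with $B$ analytic. By \eqref{IJdot}, $\partial_E\alpha\ge c$, so $B$ is an analytic function of $(\eps/t,t^{-2})$. Expanding it in $t^{-2}$ gives the form \eqref{formN}.

\emph{Step 2: the well.} Take $h_0$ so small that $[0,z_0]$ lies in the neighbourhood of case (W). The logarithmic derivatives of the transformed $\psi$ and of $Y_W$ agree at $\xi(z_0)$ up to $O(t^{-2})$, by \eqref{cov} and \eqref{YW}. As $\xi$ descends the imaginary axis, $Y_W$ is positive and increasing. So the integral equation in the proof of Lemma \ref{volt} gives the same agreement at $\xi=0$.

By \eqref{ratio} and unit flux, $|Y_W(0)|^{-2}=|Y_W'(0)|^2\asymp\sqrt{t\kappa}$. Lemma \ref{volt} therefore applies to $\psi$ and $Y_W$ for $z$ from $0$ to $z_+$. It also applies to $f$ and $Y_A$ for $z$ from $L$ to $z_+$. The point $z_+$ lies in $(a,b)$ at a fixed distance from both ends. By \eqref{YW}, \eqref{YA} and \eqref{cov}, the Cauchy data of $\psi$ and $f$ at $z_+$ are, up to factors $1+O(t^{-2})$, those of
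\[
e^{\frac{\pi i}2(\kappa+\frac12)}\Big(\frac{\Gamma(\kappa+\frac12)}{\sqrt{2\pi}\,t^\kappa}\Big)^{\frac12}e^{tB_1}|p|^{-\frac12}e^{\int_{z_+}^z|p|}\qquad\text{and}\qquad e^{tB_2}|p|^{-\frac12}e^{-\int_{z_+}^z|p|}.
\]
Here $B_1,B_2$ are real analytic in $(E,t^{-2})$, and hence in $(\kappa/t,t^{-2})$ by \eqref{IJdot}. The definition of $\rr$ and \eqref{unitarity} now give (b), with a function of the form \eqref{formL}.

\emph{Step 3: identification.} Fix $w$ and $E\in(0,E_*)$, and let $t\to\infty$. Both turning points are then simple, so we can repeat Step 2 with the Airy model at $a$ as well as at $b$. The exponent in \eqref{YA} is half the integral of $\hat p\,d\xi$ along a loop around the turning point. By \eqref{cov}, we obtain the classical formulas
\begin{gather*}
\rr=e^{-\pi i(\kappa^\flat+\frac12)}+O(t^{-2}),\qquad 1-|\rr|^2=e^{-\eps^\flat}\big(1+O(t^{-2})\big),\\
\kappa^\flat=t\mathcal I+t^{-1}\mathcal I_1,\qquad \eps^\flat=t\mathcal J+t^{-1}\mathcal J_1 .
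\end{gather*}
By Lemma \ref{bilinear} and Stirling's formula, up to errors $O(t^{-3})$,
\begin{equation}\label{inverse}
\kappa^\flat=\N(\eps^\flat)+\frac1{12}\frac{d\ln D}{d\eps}=\N^\sharp(\eps^\flat),\qquad
\eps^\flat=\Lambda(\kappa^\flat)-\frac1{12}\frac{d\ln D}{d\kappa}=\Lambda^\sharp(\kappa^\flat).
\end{equation}
Compare this with Steps 1 and 2. Apart from the common constant $\frac12$, all the exponents involved have the form $c_1t+c_2t^{-1}+O(t^{-2})$. If two such expressions agree modulo $2$ for all large real $t$, their coefficients agree. Hence $\eps=\eps^\flat+O(t^{-2})$ and $\kappa=\kappa^\flat+O(t^{-2})$, and the functions $n_j,l_j$ of Steps 1 and 2 are the ones determined by \eqref{Nsharp} and \eqref{Lsharp}. As $\delta$ is arbitrary, this also proves (c).
\end{proof}

\section{Proofs of main results}\label{sec5}
Let $\mathcal L=[-ct,(1-\frac\delta2)v_*]$. For $\Re\eps\in\mathcal L$ and $|\Im\eps|\le\frac\pi2$, formula \eqref{formN} gives
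\begin{equation}\label{Nder}
(\N^\sharp)'=-\frac1{2\pi^2}\ln\frac t{1+|\eps|}+O(1),\qquad (\N^\sharp)^{(j)}=O\big((1+|\eps|)^{1-j}\big),\quad j=2,3 .
\end{equation}
Moreover $\Re(\N^\sharp)'\le-c$. This follows from \eqref{Nder} when $|\eps|/t$ is small, and from \eqref{IJdot} otherwise. In the same way, $(\Lambda^\sharp)'\le-c$ on $[\frac14,(1-\delta)\mu]$. By \eqref{inverse}, the two rules in \eqref{epsk} agree up to $O(t^{-3})$ for $\delta\mu\le k\le(1-\delta)\mu$. In particular,
\begin{equation}\label{gap}
\eps_k-\eps_{k+1}\ge c/\ln t .
\end{equation}
A prime on a sum or product will restrict it to the $O(t)$ indices with $\eps_k\ge-\ln t$.

\subsection{A summation lemma}
\begin{lemma}\label{sum}
We have $\sum'\sigma(\eps_k)=\mu+O(t^{-1/2})$. For $0<v\le(1-\delta)v_*$, the product $\prod'(1-\rho^2\sigma(\eps_k))$ is given by the right-hand side of \eqref{Fa}.
\end{lemma}
\begin{proof}
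Let $\varphi$ be either $\sigma$ or $\varphi_v=-\ln(1-\rho^2\sigma)$. Note that $\varphi_v'(\eps)=\sigma(\eps)-\sigma(\eps-v)$. Write $\sum'\varphi(\eps_k)$ as the integral of $\varphi'(\eps)$ times the number of these $\eps_k$ exceeding $\eps$. By \eqref{Nder}, including the roots below $-\ln t$ costs $O(t^{-1}\ln t)$. The function $\varphi'$ is exponentially small outside $\mathcal L$. So, up to $O(t^{-1}\ln t)$,
\begin{equation}\label{poisson}
{\sum}'\varphi(\eps_k)=\int_{\mathcal L}\varphi'\,\lfloor\N^\sharp+\tfrac12\rfloor\,d\eps=\int_{\mathcal L}\varphi'\N^\sharp d\eps+\sum_{m\ge1}\frac{(-1)^m}{\pi m}\Im S_m,
\end{equation}
where $S_m=\int_{\mathcal L}\varphi'e^{2\pi im\N^\sharp}d\eps$. Contributions from the ends of $\mathcal L$ are exponentially small and are omitted below. We use that $\sigma'$ is an even probability density with variance $\pi^2/3$ and Fourier transform $\pi s/\sinh\pi s$.

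\emph{The smooth part.} Malmst\'en's formula gives
\[
\phi(\nu)=\int_0^\infty\Big(\nu e^{-s}-\frac{\sin\nu s}{2\sinh(s/2)}\Big)\frac{ds}s .
\]
Convolution with $\sigma'$ in $\eps=2\pi\nu$ multiplies $\sin\nu s$ by $\frac{s/2}{\sinh(s/2)}$. An integration by parts and Gauss's integral for $\Gamma'/\Gamma$ then yield
\[
\sigma'*\phi=\nu\Re\frac{\Gamma'}\Gamma(1+i\nu)-\nu=-\frac d{d\nu}\ln|G(1+i\nu)| .
\]
We convolve the remaining terms of \eqref{formN} by Taylor's formula. Using \eqref{Nsharp} and $\N'=-T/\pi$, we find for $0<\eps\le(1-\delta)v_*$ that
\[
\sigma'*\N^\sharp=-\frac d{d\eps}\ln|G(1+i\nu)|^2+\N-\frac{\nu\ln\nu-\nu}\pi+\frac1{12}\frac d{d\eps}\ln\frac{De^{-2\pi T}}{\nu^2}+O(t^{-3}).
\]
The last derivative term equals $t^{-1}(n_1+\frac{\pi^2}6n_0'')$. Letting $\eps\to0$ gives $\int\sigma'\N^\sharp=\mu+O(t^{-1})$. Integrating over $[0,v]$ and using \eqref{limits0} gives
\begin{equation}\label{smooth}
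\int_{\mathcal L}\varphi_v'\N^\sharp=\int_0^v\N-\ln\Big|\mathcal G\Big(\frac{iv}{2\pi}\Big)\Big|^2+\frac1{12}\ln\frac D4-\frac{\pi T}6+O(t^{-2}).
\end{equation}

\emph{The oscillatory part.} Move the contour of $S_m$ to $\Im\eps=-\pi/2$. By \eqref{Nder}, there is a constant $q_0<1$ such that, on this line,
\begin{equation}\label{small}
|e^{2\pi im\N^\sharp}|\le Cq_0^m\,t^{-1/2}(1+|\eps|)^{1/2}.
\end{equation}
Integration by parts gives
\[
S_m=-\frac1{2\pi im}\int\Big(\frac{\varphi''}{(\N^\sharp)'}+\varphi'\Big(\frac1{(\N^\sharp)'}\Big)'\Big)e^{2\pi im\N^\sharp}d\eps .
\]
In the second term we integrate by parts once more. The new amplitude is $O\big((1+|\eps|)^{-2}+|\varphi''|(1+|\eps|)^{-1}\big)$, so this term is $O(q_0^mt^{-1/2})$ by \eqref{small}. For $\varphi=\sigma$ the first term obeys the same bound, because $\sigma''$ decays exponentially. This proves the first claim.

For $\varphi=\varphi_v$, the part $\sigma'(\eps)$ of $\varphi''$ is negligible for the same reason. In the part $-\sigma'(\eps-v)$ we replace $\N^\sharp$ by its linearization at $v$. By \eqref{Nder}, this changes $\N^\sharp$ and its derivative by $O((1+|\eps-v|)^3/(1+v))$. By \eqref{small}, the cost is again $O(q_0^mt^{-1/2})$. Thus
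\[
S_m=\frac{\pi e^{2\pi im\N^\sharp(v)}}{i\sinh\big(2\pi^2m(\N^\sharp)'(v)\big)}+O(q_0^mt^{-1/2}).
\]
Here we may replace $\N^\sharp$ by $\N$ at a total cost $O(t^{-1})$. Indeed, $e^{-2\pi T}=O(v/t)$. For $v\ge1$, the difference $\N^\sharp-\N$ and its derivative are $O(1/v)$. For $v\le1$, both versions of the series are $O(t^{-1})$. The second claim now follows from \eqref{poisson}, \eqref{smooth} and the Jacobi triple product in the form
\[
\ln\frac{\vartheta(z|2iT)}{\eta(2iT)}=\frac{\pi T}6-\sum_{m\ge1}\frac{(-1)^m\cos2\pi mz}{m\sinh2\pi mT}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{eig} and of Theorem \ref{main}(a)}
Let $\eps_k\ge-\ln t$. The coefficient $\rr$ is continuous in $E$. If $k\le\mu/2$, Proposition \ref{refl}(b) shows that $\Im\rr$ changes sign at a point with $\kappa=k+\frac12+O(t^{-2})$. If $k>\mu/2$, Proposition \ref{refl}(a) shows that it does so at a point with $\eps=\eps_k+O(t^{-2}\sigma(\eps_k)^{-1/2})$. Since $(\Lambda^\sharp)'=O(\ln t)$ and $\frac d{d\eps}\ln(1+e^\eps)=\sigma$, in both cases $\rr$ is real and
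\[
1-\rr^2=(1-\sigma(\eps_k))\big(1+O(t^{-2}\ln t)\big).
\]
Proposition \ref{key} then provides an index $j(k)$ with
\begin{equation}\label{match}
1-\lambda_{j(k)}=(1-\sigma(\eps_k))\big(1+O(t^{-2}\ln^2t)\big).
\end{equation}
By \eqref{gap}, consecutive values of $\ln(1-\sigma(\eps_k))$ differ by at least $c/(t\ln t)$. Hence $j(k)$ is strictly increasing.

By \eqref{match} and Lemmas \ref{trace} and \ref{sum}, the eigenvalues whose index is not of the form $j(k)$ have sum $O(t^{-1/2})$. They are nonnegative, so each of them is $O(t^{-1/2})$. It follows that $j(k)=k$ whenever $\eps_k\ge-\frac13\ln t$. This proves Theorem \ref{eig}.

These remaining eigenvalues contribute a factor $1+O(t^{-1/2})$ to $F_n=\prod_j(1-\rho^2\lambda_j)$. Since $1-\rho^2\lambda=e^{-v}+\rho^2(1-\lambda)$, the relative error in \eqref{match} carries over to each of the other factors. Therefore, uniformly in $\rho\in[0,1]$,
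\[
F_n(x;\rho)=\big(1+O(t^{-1/2})\big){\prod}'\big(1-\rho^2\sigma(\eps_k)\big),
\]
and Lemma \ref{sum} gives \eqref{Fa}.\qed

\subsection{Proof of Theorem \ref{main}(b)}
Put $X_k=\lambda_k/(1-\lambda_k)$, so that
\begin{equation}\label{gen}
F_n(x;\rho)=F_n(x;1)\prod_{k\ge0}(1+e^{-v}X_k).
\end{equation}
For $k\le\N(\delta v_*/2)$, Theorem \ref{eig} gives $X_k=e^{\Lambda^\sharp(k+1/2)}(1+O(t^{-2}\ln^2t))$. The other $X_k$ have sum at most $Ce^{\delta v_*/2}\Tr\K_{n,x}$, which is negligible for $v\ge\delta v_*$. This proves \eqref{Fb}.

To prove \eqref{F1}, we sum \eqref{formL} over $\kappa=\frac12,\dots,m-\frac12$, where $1\le m\le(1-\delta)\mu$. The Gamma functions multiply to $G(m+1)$. To the other terms we apply the midpoint rule
\[
\sum_{k<m}\Phi(k+\tfrac12)=\int_0^m\Phi-\tfrac1{24}\big[\Phi'\big]_0^m+O\big(m\sup|\Phi^{(4)}|\big).
\]
By \eqref{Lsharp} and $\Lambda'=-\pi/T$, the boundary terms add up to $-\frac1{12}\big[\ln(De^{-\pi/(2T)}/\kappa)\big]_0^m$. With \eqref{limits1} and Lemma \ref{end}, we obtain
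\begin{equation}\label{partial}
\sum_{k<m}\ln X_k=\ln\mathcal G(m)+\int_0^m\Lambda+\frac\pi{24T}+\frac1{12}\ln\frac{2r^2\ell'(r)}D+O(t^{-1}\ln^2t),
\end{equation}
where $D$ and $T$ are evaluated at $\kappa=m$.

Now take $m=\lfloor\mu/2\rfloor$ and $v=\Lambda(m)$. For $|k-m|\le\mu/4$ we have
\[
\ln X_k-v=-\tfrac\pi T\big(k+\tfrac12-m\big)+O\big((1+|k-m|)^2/t\big).
\]
Extract the factors $e^{-v}X_k$, $k<m$, from \eqref{gen}. Since $(\Lambda^\sharp)'\le-c$, what is left of the product is
\[
\prod_{j\ge1}\big(1+e^{-(j-\frac12)\pi/T}\big)^2\,\big(1+O(t^{-1})\big)=e^{-\frac\pi{24T}}\frac{\vartheta(0|\frac i{2T})}{\eta(\frac i{2T})}\big(1+O(t^{-1})\big).
\]
The ratio $\vartheta(0|\tau)/\eta(\tau)$ is invariant under $\tau\mapsto-1/\tau$. Also $\int_0^m(\Lambda-v)=\int_v^{v_*}\N$. Hence
\[
\ln\frac{F_n(x;\rho)}{F_n(x;1)}=\zeta'(-1)+\int_v^{v_*}\N+\frac1{12}\ln\frac{2r^2\ell'(r)}D+\ln\frac{\vartheta(0|2iT)}{\eta(2iT)}+O(t^{-1}\ln^2t).
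\]
On the other hand, $\N(v)=m$ is an integer, so \eqref{Fa} gives
\[
\ln F_n(x;\rho)=2\zeta'(-1)-\int_0^v\N+\frac1{12}\ln\frac4D+\ln\frac{\vartheta(0|2iT)}{\eta(2iT)}+O(t^{-1/2}).
\]
Subtracting and using Lemma \ref{end} yields \eqref{F1}.\qed

\subsection{Proof of Corollary \ref{prob}}
The probability in question is the coefficient of $e^{-kv}$ in \eqref{gen}. Put $q_j=X_j/X_{j-1}$ for $j\ge1$, with $0/0=0$, and $q_j=0$ for $j\le0$. Encode a set of $k$ indices as $\{k-i+\pi_i\}_{i=1}^k$, where $\pi$ is a partition. The coefficient is then
\[
F_n(x;1)\,X_0\cdots X_{k-1}\sum_\pi\prod_{(i,j)\in\pi}q_{k+j-i}.
\]
Let $J=\lfloor(1-\frac\delta2)\mu\rfloor$. For $1\le j\le J$, Theorem \ref{eig} and \eqref{formL} give $q_j=e^{\Lambda'(j)}+O(t^{-1})$, where $e^{\Lambda'(j)}=\frac jte^{l_0'(j/t)}$ is a Lipschitz function of $j/t$. Let $q=e^{-\pi/T}$ be its value at $j=k$. Then, for all $j\le J$, we have $q_j\le q_0<1$ and $q_j=q+O((1+|j-k|)/t)$.

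Rows that reach beyond the index $J$ contribute an exponentially small amount, because $\sum_{j>J}X_j\le CtX_J\le e^{-ct}X_{k-1}$. Every other partition has weight $q^{|\pi|}+O(|\pi|^2q_0^{|\pi|}/t)$. So the sum over partitions equals $\prod_{j\ge1}(1-q^j)^{-1}+O(t^{-1})$. It remains to insert \eqref{F1} and \eqref{partial}, and to use Lemma \ref{end} with $\int_0^{v_*}\N=\int_0^\mu\Lambda$.\qed

\appendix
\section{The model solutions}\label{app}
Let $\mathsf U(s,X)$ be the parabolic cylinder function. By \cite[\S\S12.2, 12.9]{DLMF}, $\mathsf U(s,X)\sim X^{-s-1/2}e^{-X^2/4}$ for $|\arg X|<\frac{3\pi}4$, and
\begin{equation}\label{ratio}
\frac{\mathsf U'(s,0)}{\mathsf U(s,0)}=-\sqrt2\,\frac{\Gamma(\frac34+\frac s2)}{\Gamma(\frac14+\frac s2)},\qquad -2\,\mathsf U(s,0)\,\mathsf U'(s,0)=\frac{\sqrt{2\pi}}{\Gamma(\frac12+s)} .
\end{equation}
Below, $\simeq$ means equality of the functions and of their first derivatives up to factors $1+O(t^{-3})$. It holds for bounded $\alpha$ and $\xi$, with $\xi$ at a fixed distance from the zeros of $P$.

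\smallskip\noindent{\bf Case (B).} With $\nu=t\alpha/4$, let
\[
Y_B(\xi)=\sqrt2\,t^{-\frac14}e^{\frac{\pi\nu}4-\frac{\pi i}4-\frac i2\phi(\nu)}\,\mathsf U\big(-i\nu,e^{\frac{\pi i}4}\sqrt t\,\xi\big).
\]
This is $t^{-1/4}E^*(\nu,\sqrt t\,\xi)$ in the notation of \cite[\S\S19.17--19.18]{AS}. It has flux $-1$ and satisfies
\begin{equation}\label{conn}
iY_B(\xi)=\sqrt{1+e^{2\pi\nu}}\;Y_B^*(-\xi)-e^{\pi\nu}Y_B(-\xi).
\end{equation}
The estimate \eqref{LG} for \eqref{model}, applied along the real axis from $+\infty$, gives
\begin{equation}\label{YB}
Y_B\simeq\hat p^{-\frac12}\exp\Big(-i\int^\xi\hat p-\frac i2\big(\phi(\nu)-\nu\ln t\big)-\frac{\pi i}4\Big),\qquad \xi>0,\ P>0 .
\end{equation}
The primitive is normalized to be $\frac t4(\xi^2-\alpha\ln\xi)+o(1)$ at infinity. It equals $t$ times an analytic function of $(\xi,\alpha,t^{-2})$.

\smallskip\noindent{\bf Case (W).} With $\kappa=t\alpha/4$, let
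\[
Y_W(\xi)=t^{-\frac14}\big(2\Gamma(\kappa+\tfrac12)/\sqrt{2\pi}\big)^{\frac12}\,\mathsf U(\kappa,-i\sqrt t\,\xi).
\]
It has flux $1$ by \eqref{ratio}. Let $\check p=\pm i\hat p$ be the branch asymptotic to $t\xi/2$. The estimate \eqref{LG} along vertical rays coming down from infinity gives, in the closed first quadrant off $[0,\sqrt\alpha]$,
\begin{equation}\label{YW}
Y_W\simeq e^{\frac{\pi i}2(\kappa+\frac12)}\Big(\frac{\Gamma(\kappa+\frac12)}{\sqrt{2\pi}\,t^\kappa}\Big)^{\frac12}\check p^{-\frac12}\exp\int^\xi\check p .
\end{equation}
The primitive has the same normalization and analyticity as in case (B).

\smallskip\noindent{\bf Case (A).} Let $Y_A(\xi)=\sqrt\pi\,(t/2)^{-1/3}(\mathrm{Bi}-i\,\mathrm{Ai})(-(t/2)^{2/3}\xi)$. It has flux $-1$, and by \cite[\S9.7]{DLMF},
\begin{equation}\label{YA}
Y_A\simeq\hat p^{-\frac12}\exp\Big(-i\int^\xi\hat p-\frac{\pi i}4\Big)\quad(\xi>0),\qquad
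Y_A\simeq|\hat p|^{-\frac12}\exp\Big|\int^\xi\hat p\,\Big|\quad(\xi<0),
\end{equation}
where the primitive is the one that is odd in $\sqrt\xi$.

\end{document}
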